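# Minimal submanifolds of every dimension and unbounded topology in compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gudmundsson, Svensson and Ville constructed a family of compact minimal submanifolds of codimension two in $\mathrm{SU}(n)$. We show that if $G$ is $\mathrm{SU}(n)$, $\mathrm{SO}(n)$, $\mathrm{Sp}(n)$ or $\mathrm G_2$, then for every $2\le d<\dim G$ there are closed embedded minimal $d$-dimensional submanifolds of $G$ with arbitrarily large first Betti number. In codimension two we treat every compact semisimple group of rank at least two. We obtain explicit families with unbounded topology and unboundedly many parameters, and members of these families that equidistribute.

## 1. Introduction

Submanifolds are smooth and embedded. *Closed* means compact without boundary. Betti numbers are taken over $\mathbb R$.

### Previous results

Gudmundsson, Svensson and Ville [GSV] proved that if a complex matrix $H$ has $n$ distinct eigenvalues, then
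$$\{z=(z_1,\dots,z_n)\in \mathrm{SU}(n): z_1^tH\bar z_2=0\}\tag{1}$$
is a closed minimal submanifold of codimension two. For fixed $n$ these submanifolds are all diffeomorphic (see §3).

Gudmundsson and Munn [GM1] showed that the regular zero set of any $(\lambda,\mu)$-eigenfunction is minimal. This has produced further examples in classical groups and symmetric spaces [GM1, GG, Mu], again of codimension two. Highest weight matrix coefficients are such eigenfunctions on every compact group, by a result of Riedler (see [GM2, Lemma 6.1]).

In other codimensions there are the classical equivariant constructions [HL]. There are also preimages of complex submanifolds of Hermitian symmetric quotients, which have even codimension. Equivariant min-max theory produces smooth hypersurfaces under restrictions on the orbits [LW]. Minimal hypersurfaces of unbounded topology were constructed in $S^3$ by Lawson [La], in $S^4$ by Kapouleas and Zou [KZ], and, with large first Betti number, in $S^4,\dots,S^7$ by Ko [Ko]. These lift to the corresponding orthogonal groups.

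### Results

**Theorem A.** *Let $G$ be one of*
$$\mathrm{SU}(n)\ (n\ge2),\quad \mathrm{SO}(n),\ \mathrm{Spin}(n)\ (n\ge3),\quad \mathrm{Sp}(n)\ (n\geq 1),\quad \mathrm G_2,$$
*or a finite product of these groups, with any bi-invariant metric. For every $d$ with $2\le d\le \dim G-1$ and every $b$, there is a closed connected minimal submanifold $M^d\subset G$ with $b_1(M)\ge b$.*

Thus infinitely many homotopy types occur in each of these dimensions. The range of $d$ is optimal.

For the next two results, let $G$ be any compact connected semisimple group. Fix a maximal torus $T$ and a system of $N$ positive roots, with half-sum $\rho$. Call a metric on $G$ *admissible* if it is left-invariant and right $T$-invariant.

Let $V_\lambda$ be a non-trivial irreducible unitary representation, with highest weight $\lambda$ and unit highest weight vector $v_\lambda$. Put
$$\mathcal E_\lambda=\{g\mapsto \xi(gv_\lambda):\xi\in V_\lambda^*\},\qquad M_f=f^{-1}(0).$$
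Call $f\in\mathcal E_\lambda$ *regular* if $df$ vanishes nowhere on $M_f$.

**Theorem B.**

1. *The regular functions form a non-empty Zariski open subset of $\mathcal E_\lambda$. For regular $f$, the set $M_f$ is a closed submanifold of codimension two, minimal for every admissible metric. It determines $f$ among regular functions up to a scalar.*
2. *Suppose that $\operatorname{rank}G\ge2$ and $\lambda$ is strictly dominant. For regular $f\in\mathcal E_{k\lambda}$, the $M_f$ are connected and form a family of complex dimension at least $(k+1)^N-1$. Their total Betti number is at least $ck^N$ for large $k$, where $c=c(G,\lambda)>0$.*
3. *For a bi-invariant metric and regular $f\in\mathcal E_\lambda$, we have $\operatorname{Vol}M_f=\pi^{-1}\langle\lambda,\rho\rangle\operatorname{Vol}G$. There is an absolute constant $c_0$ such that each $\mathcal E_\lambda$ contains a regular $f$ with*
$$\left|\frac1{\operatorname{Vol}M_f}\int_{M_f}\phi-\frac1{\operatorname{Vol}G}\int_G\phi\right|\le\frac{c_0}{\langle\lambda,\rho\rangle}\sup|\Delta\phi|\qquad\text{for all }\phi\in C^\infty(G).$$

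The theorem of [GSV] is contained in part 1, for the adjoint representation of $\mathrm{SU}(n)$.

Let $\mathfrak n$ be the sum of the positive root spaces and put $\mathfrak b=\mathfrak t_{\mathbb C}\oplus\mathfrak n$. Let $p:G\to G/T=G_{\mathbb C}/B$ be the projection. We identify tangent spaces of $G$ with $\mathfrak g$ by left translation and extend metrics complex bilinearly.

**Theorem C.** *Let $Y\subset G/T$ be a complex submanifold, not necessarily closed, and let $M=p^{-1}(Y)$. For $g\in M$ put $S_g=\{Z\in\mathfrak n:\langle Z,T_gM\rangle=0\}$.*

1. *If $Y$ has complex codimension one, then $M$ is minimal for every admissible metric.*
2. *For a bi-invariant metric and any codimension, the mean curvature vector of $M$ satisfies*
$$\langle\vec H,Z\rangle=\operatorname{tr}\big(\mathrm{pr}_{S_g}\circ\operatorname{ad}Z|_{S_g}\big)\qquad(Z\in S_g),$$
*where $\mathrm{pr}_{S_g}$ is the Hermitian orthogonal projection. In particular, $M$ is minimal if every $S_g$ is a subalgebra. This holds for every Bruhat cell $M=G\cap BwB$.*

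**What is new.** The main new result is Theorem A. Individual cases follow from the work above, and I make no priority claim for round spheres or for examples lifted directly from them. Theorem B(2), B(3) and Theorem C(2) are also new to my knowledge.

The minimality in B(1) and C(1) is essentially known. For bi-invariant metrics, that in B(1) follows from [GM1, GM2], and the use of holomorphic functions on $G/T$ goes back to Gudmundsson and Svensson [GS]. A direct proof is included.

I do not prove Theorem A for $\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$. In those groups the results give unbounded topology in codimension two and in the dimensions inherited from subgroups.

## 2. Proof of Theorem C

We write $\vec H$ for the trace of the second fundamental form. If a function $u$ vanishes on a submanifold $M$, then $0=\Delta_Mu=\operatorname{tr}_{TM}\operatorname{Hess}u+du(\vec H)$. Hence, along $M$,
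$$du(\vec H)=\operatorname{tr}_{NM}\operatorname{Hess}u-\Delta u.\tag{2}$$

Fix an admissible metric. By $T$-invariance, a weight space of $\mathfrak g_{\mathbb C}$ pairs non-trivially only with the opposite weight space. So $\mathfrak n$ is isotropic and $\mathfrak b^\perp=\mathfrak n$.

Choose an orthonormal basis $X_j$ of $\mathfrak t$ and root vectors $E_\gamma$ with $\langle E_\gamma,\bar E_\gamma\rangle=1$. Left-invariant vector fields on a compact group are divergence-free, so
$$\Delta=\sum_jX_j^2+\sum_{\gamma>0}(E_\gamma\bar E_\gamma+\bar E_\gamma E_\gamma).\tag{3}$$

Let $u$ be the lift to $G$ of a local holomorphic function on $G_{\mathbb C}/B$. Then $Wu=0$ for all $W\in\mathfrak b$. Consequently
$$(W\bar W+\bar WW)u=[W,\bar W]u\qquad(W\in\mathfrak n).\tag{4}$$
Since $[E_\gamma,\bar E_\gamma]\in\mathfrak t_{\mathbb C}$, equations (3) and (4) give $\Delta u=0$. Also $\nabla u\in\mathfrak b^\perp=\mathfrak n$.

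Take local holomorphic defining functions $u_1,\dots,u_k$ for $Y$. Their gradients at $g$ lie in $\mathfrak n$. Together with their conjugates, they form a basis of the complexified normal space of $M$. So these gradients form a basis of $S_g$, and the complexified normal space is $S_g\oplus\bar S_g$.

Choose a basis $Z_a$ of $S_g$ with $\langle Z_a,\bar Z_b\rangle=\delta_{ab}$. The vectors $\sqrt2\operatorname{Re}Z_a$ and $\sqrt2\operatorname{Im}Z_a$ form an orthonormal basis of $N_gM$. Regard the $Z_a$ as left-invariant fields. Given $Z\in S_g$, apply (2) and (4) to the linear combination $u$ of the $u_a$ with $\nabla u(g)=Z$. This gives
$$\langle\vec H,Z\rangle=2\sum_a\operatorname{Hess}u(Z_a,\bar Z_a)=\sum_a\big\langle[Z_a,\bar Z_a]-\nabla_{Z_a}\bar Z_a-\nabla_{\bar Z_a}Z_a,\,Z\big\rangle.\tag{5}$$
The Koszul formula for left-invariant fields gives
$$\langle\nabla_VW+\nabla_WV,Z\rangle=\langle[Z,V],W\rangle+\langle V,[Z,W]\rangle.\tag{6}$$

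If $k=1$, take $Z=Z_1$. Then (5) equals $\langle[Z,\bar Z],Z\rangle-\langle Z,[Z,\bar Z]\rangle=0$. Since $\vec H$ is real and normal, it vanishes. This proves part 1.

For a bi-invariant metric, (6) vanishes. Then (5) equals $\sum_a\langle[Z,Z_a],\bar Z_a\rangle$, which is the stated trace. If $S_g$ is a subalgebra of $\mathfrak n$, then $\operatorname{ad}Z$ preserves $S_g$ and is nilpotent, so the trace is zero.

Finally, let $Y$ be a $B$-orbit. Its holomorphic tangent space at $gB$, translated to the origin, is $(\operatorname{Ad}(g^{-1})\mathfrak b+\mathfrak b)/\mathfrak b$. Its annihilator is $S_g=\mathfrak n\cap\operatorname{Ad}(g^{-1})\mathfrak n$, which is a subalgebra. ∎

## 3. Proof of Theorem B

**Part 1.** Let $\mathcal L_\lambda$ be the pullback of $\mathcal O(1)$ under $gT\mapsto[gv_\lambda]$. By the Borel–Weil theorem, $\mathcal E_\lambda=H^0(G/T,\mathcal L_\lambda)$. This line bundle is non-trivial and has no base points. It is ample if $\lambda$ is strictly dominant, and $\mathcal L_{k\lambda}=\mathcal L_\lambda^k$.

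A function $f$ is regular exactly when the corresponding section is transverse to zero. By Bertini's theorem, such sections form a non-empty Zariski open set. The zero set $Y_f$ of such a section is a non-empty smooth divisor, and $M_f=p^{-1}(Y_f)$. So Theorem C(1) applies. If two transverse sections have the same zero set, their quotient is holomorphic on $G/T$, hence constant.

**Part 2.** Here $\dim_{\mathbb C}G/T=N\ge2$. So the ample divisor $Y_f$ is connected, and hence so is $M_f$. Since $\lambda-\rho$ is dominant, Weyl's dimension formula gives $\dim V_{k\lambda}\ge(k+1)^N$.

Put $h=c_1(\mathcal L_\lambda)$. By adjunction,
$$\chi(Y_f)=\int_{G/T}c(G/T)\,\frac{kh}{1+kh}=(-1)^{N-1}k^N\int_{G/T}h^N+O(k^{N-1}),$$
and $\int h^N>0$.

Write $b(\cdot)$ for the total Betti number. For a principal circle bundle $E\to Q$, the Gysin sequence gives $b_j(Q)\le b_j(E)+b_{j-2}(Q)$. Iterating gives $b_j(Q)\le b(E)$, so $b(Q)\le(\dim Q+1)b(E)$. The map $M_f\to Y_f$ is a tower of $\operatorname{rank}G$ principal circle bundles. Therefore
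$$b(M_f)\ge(\dim G)^{-\operatorname{rank}G}\,|\chi(Y_f)|.$$

**Part 3.** Identify weights with elements of $\mathfrak t$, so that $Xv_\lambda=i\langle\lambda,X\rangle v_\lambda$ for $X\in\mathfrak t$. Then $[E_\gamma,\bar E_\gamma]=i\gamma$.

Off $M_f$, a local branch of $\log f$ is annihilated by $\mathfrak n$. It also satisfies $X\log f=i\langle\lambda,X\rangle$ for $X\in\mathfrak t_{\mathbb C}$. So (3) gives
$$\Delta\log|f|=-\sum_{\gamma>0}\langle\lambda,\gamma\rangle=-2\langle\lambda,\rho\rangle.$$

Let $r$ be the distance to $M_f$. By transversality, $f/r$ is smooth and nowhere zero in normal polar coordinates near $M_f$. Hence $\log|f|=\log r+O(1)$ and $\partial_r\log|f|=1/r+O(1)$. Green's formula outside a shrinking tube around $M_f$ now gives
$$2\pi\int_{M_f}\phi=2\langle\lambda,\rho\rangle\int_G\phi+\int_G\log|f|\,\Delta\phi.\tag{7}$$
Taking $\phi=1$ gives the volume.

For equidistribution we use the random section argument of Shiffman and Zelditch [SZ]. Let $\xi\in V_\lambda^*$ be a standard complex Gaussian vector. For each $g$, the value $f(g)=\xi(gv_\lambda)$ is a standard complex Gaussian. Thus $c_0=\mathbb E\,\big|\log|f(g)|\big|$ is a finite absolute constant.

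By Markov's inequality, $\int_G\big|\log|f|\big|\le2c_0\operatorname{Vol}G$ with probability at least $1/2$. Almost every $f$ is regular, so some regular $f$ satisfies this bound. Dividing (7) by $2\langle\lambda,\rho\rangle\operatorname{Vol}G$ finishes the proof. ∎

**Recovering (1).** Put $x=zE_{12}z^{-1}=z_1z_2^*$. Then $f(z)=z_1^tH\bar z_2=\operatorname{tr}(H^tx)$, and $E_{12}$ is a highest root vector for a suitable ordering.

The derivative of $f$ along $\exp(sX)z$ is $\operatorname{tr}(X[x,H^t])$. So $df=0$ only where $[x,H^t]=0$. A matrix with distinct eigenvalues commutes with no non-zero nilpotent matrix, so $f$ is regular.

The set of regular functions is connected. By Ehresmann's theorem, the manifolds (1) therefore have a single diffeomorphism type for each $n$.

## 4. Transferring minimal submanifolds

For a Riemannian manifold $X$, let $D(X)$ be the set of $d$ such that $X$ contains closed connected minimal $d$-dimensional submanifolds with arbitrarily large $b_1$. Let
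$$C(X)=\{\dim X-d:d\in D(X)\}$$
be the corresponding set of codimensions. Call $X$ *rich* if $\dim X\ge3$ and $D(X)=\{2,\dots,\dim X-1\}$. These notions are unchanged by scaling the metric.

From now on, groups carry bi-invariant metrics and their quotients carry the induced normal metrics.

We repeatedly use the following fact. If $M\to\Sigma$ is a fibre bundle of closed manifolds and $\Sigma$ is connected, then each component $M_0$ of $M$ satisfies
$$b_1(M_0)\ge b_1(\Sigma).\tag{8}$$
Indeed, the image of $\pi_1(M_0)$ has finite index in $\pi_1(\Sigma)$.

The next lemma is a form of the Hsiang–Lawson reduction [HL]. See [Ri] for related results on harmonic morphisms.

**Lemma 1.** *Let $F:U\to Q$ be a smooth map of Riemannian manifolds, and let $w>0$ be a smooth function on $Q$. Suppose that*
$$\Delta(\phi\circ F)=\big(\Delta\phi+\langle\nabla\log w,\nabla\phi\rangle\big)\circ F\qquad\text{for all }\phi\in C^\infty(Q).$$
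*If a submanifold $\Sigma\subset Q$ satisfies $\vec H_\Sigma=(\nabla\log w)^\perp$, that is, if it is stationary for $\int_\Sigma w$, then $F^{-1}(\Sigma)$ is minimal.*

*Proof.* Applying the hypothesis to products gives $\langle\nabla(\phi\circ F),\nabla(\psi\circ F)\rangle=\langle\nabla\phi,\nabla\psi\rangle\circ F$. So $F$ is a Riemannian submersion.

The normal spaces of $M=F^{-1}(\Sigma)$ are the horizontal lifts of those of $\Sigma$. Horizontal geodesics project to geodesics, so $\operatorname{Hess}(\phi\circ F)$ agrees with $\operatorname{Hess}\phi$ on horizontal vectors. For every local function $\phi$ vanishing on $\Sigma$, equation (2) gives
$$d\phi(F_*\vec H_M)=d\phi(\vec H_\Sigma-\nabla\log w)=0.$$
Hence $\vec H_M=0$. ∎

With $w=1$, the lemma applies to Riemannian submersions with totally geodesic fibres. These include the projections $G/K\to G/K'$ for closed subgroups $K\subset K'$.

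**Lemma 2.** *Let $K,L$ be closed subgroups of a compact group $G$.*

(a) *$D(L)\subset D(G)$ and $C(G/K)\subset C(G)$.*

(b) *Products and connected finite covers of rich connected groups are rich.*

(c) *Suppose that an isometric involution of $\mathfrak g$ has one of $\mathfrak k,\mathfrak l$ as its fixed space and preserves the other. Let $L'$ be a closed subgroup with $L\cap K\subset L'\subset L$. Then*
$$e+C(L/L')\subset C(G),\qquad\text{where } e=\dim G/K-\dim L/(L\cap K).$$

*Proof.* (a) Subgroups are totally geodesic. The second inclusion follows from Lemma 1 and (8).

(b) The statement on covers follows from (a). A rich group contains closed connected minimal submanifolds of every dimension: the remaining dimensions are supplied by a point, a circle subgroup and the group itself. Take products of these with the examples in the other factor.

(c) The hypothesis gives $\mathfrak l=(\mathfrak l\cap\mathfrak k)\oplus(\mathfrak l\cap\mathfrak k^\perp)$. Hence the embedding $L/(L\cap K)\to G/K$ is isometric. It is totally geodesic, because the geodesics of $G/K$ through the origin are the curves $\exp(sX)K$ with $X\in\mathfrak k^\perp$.

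Pull a minimal submanifold of $L/L'$ back to $L/(L\cap K)$, include it in $G/K$, and pull it back to $G$. The result is minimal, its codimension has increased by $e$, and (8) applies. ∎

## 5. Spheres and projective spaces

We use three published existence theorems.

**Lawson [La].** The round $S^3$ contains closed embedded minimal surfaces $\xi_{j,k}$ of genus $jk$. For odd $j,k$ they are invariant under $-1$ (see also [To, §4]). Thus $S^3$ and $\mathrm{SO}(3)=\mathbb RP^3$ are rich.

**Torralbo [To, Theorem 1].** Every Berger sphere, that is, $S^3$ with a $\mathrm U(2)$-invariant metric, contains closed embedded minimal surfaces of every genus.

**Kapouleas–McGrath [KM, Theorem C, i.e. Theorem 9.40].** We need only the following special case. Let $\mathrm O(3)$ act isometrically on a closed three-manifold. Suppose an invariant open set has the form $ds^2+R(s)^2g_{S^2}$, with the standard action on $S^2$. Let $\Sigma_0=\{s=s_0\}$ be minimal. Assume that $|A|^2+\operatorname{Ric}(\nu,\nu)>0$ on $\Sigma_0$ and that the Jacobi operator of $\Sigma_0$ has trivial kernel. Then there are closed connected embedded minimal surfaces, with genus tending to infinity, that converge as varifolds to $2\Sigma_0$.

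(The hypotheses in [KM, Assumption 7.2] require only the symmetry group $\mathrm O(2)\times\mathbb Z_2\subset \mathrm O(3)$. The theorem is applied in the same way to the spherical shrinker in [KM, Theorem 10.5].)

### Three models

Let $I=(0,\pi/2)$. A *model* on $X$ is a fibre bundle $F:U\to I\times Q_1\times Q_2$ with compact fibres, where $U\subset X$ is open, such that
$$\Delta(\phi\circ F)=\Big(\phi_{tt}+\frac{v'}v\phi_t+\frac{\Delta_{Q_1}\phi}{a(t)^2}+\frac{\Delta_{Q_2}\phi}{\sin^2t}\Big)\circ F,\qquad v=\cos^\alpha t\,\sin^\beta t.\tag{9}$$
Lemma 1 then applies with the metric and weight
$$dt^2+a^2g_{Q_1}+\sin^2t\,g_{Q_2},\qquad w=v\,a^{-\dim Q_1}(\sin t)^{-\dim Q_2}.$$

In the following table, spheres have radius one and projective spaces carry the Hopf quotient metrics. In row II, $\mathbb F$ is $\mathbb C$ or $\mathbb H$, and $\delta=\dim_{\mathbb R}\mathbb F$.

| | $X$ | $Q_1$ | $Q_2$ | $a$ | $\alpha$ | $\beta$ |
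|---|---|---|---|---|---|---|
| I | $S^{m-1}$, $m\ge5$ | $S^2$ | point | $\cos t$ | $2$ | $m-4$ |
| II | $\mathbb FP^{m-1}$, $m>l\ge2$ | $\mathbb FP^{l-1}$ | point | $\cos t$ | $\delta l-1$ | $\delta(m-l)-1$ |
| III | $\mathrm{Sp}(m)/\mathrm{Sp}(m-1)$, $m\ge3$ | $S^3$ | $\mathbb HP^{m-2}$ | $\frac{\cos t}{\sqrt{1+\cos^2t}}$ | $3$ | $4m-5$ |

To verify the table, write points of the round sphere as $(y\cos t,z\sin t)$ with $y\in S^\alpha$ and $z\in S^\beta$. The round Laplacian is
$$\partial_t^2+\frac{v'}v\partial_t+\frac{\Delta_y}{\cos^2t}+\frac{\Delta_z}{\sin^2t}.$$
Hopf maps intertwine Laplacians. So $F=(t,y)$ gives row I and $F=(t,[y])$ gives row II.

For row III, normalize the metric on $\mathfrak{sp}(m)$ as $\frac12\operatorname{Re}\operatorname{tr}(V^*W)$. The element of $\mathfrak{sp}(m-1)^\perp$ with first column $(\eta,\zeta)\in\operatorname{Im}\mathbb H\oplus\mathbb H^{m-1}$ has squared norm $\frac12|\eta|^2+|\zeta|^2$. So $X$ is $S^{4m-1}$ with the round metric multiplied by $\frac12$ along the Hopf fibres.

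Its Laplacian is therefore the round one plus $V_i^2+V_j^2+V_k^2$, where $V_\eta(x)=x\eta$. On functions of $F=(t,y,z\mathbb H)$, this extra term is $\Delta_y$. Hence $a^{-2}=\cos^{-2}t+1$, as claimed.

**Lemma 3.** *In one of these models, let $\Sigma_i\subset Q_i$ be closed connected minimal submanifolds of codimension $c_i$, with $c_1<\alpha$ and $c_2<\beta$. Then $X$ contains a closed minimal submanifold of codimension $1+c_1+c_2$ that fibres over $\Sigma_1\times\Sigma_2$.*

*Proof.* The mean curvature vector of $\{t\}\times\Sigma_1\times\Sigma_2$ is
$$-\Big(\log\big(a^{\dim\Sigma_1}(\sin t)^{\dim\Sigma_2}\big)\Big)'\,\partial_t.$$
So the condition in Lemma 1 says that $t$ is a critical point of $v\,a^{-c_1}(\sin t)^{-c_2}$. This positive function tends to zero at both ends of $I$, so it has an interior maximum. ∎

The next lemma applies the doubling theorem in a weighted three-manifold. Zhang [Zh] has also used the theorem in this way, doubling tori to construct minimal products.

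**Lemma 4.** *Suppose $X$ has a model with $Q_1$ the unit $S^2$, $Q_2$ a point, and $\alpha,\beta>0$. Define $t_0\in I$ and $q$ by*
$$\cos^2t_0=\frac{\alpha}{\alpha+\beta},\qquad q=\frac{2\alpha\,a(t_0)^2}{\cos^2t_0}.$$
*If $q\ne j(j+1)$ for all integers $j\ge0$, then $1\in C(X)$.*

*Proof.* Here $w=v/a^2$. A surface in $I\times S^2$ is stationary for $\int w$ exactly when it is minimal for the metric
$$w\,(dt^2+a^2g_{S^2})=ds^2+R^2g_{S^2},\qquad ds=\frac{\sqrt v}{a}\,dt,\quad R^2=v.$$
We have $v'(t_0)=0$, so $\Sigma_0=\{t=t_0\}$ is totally geodesic in this metric. Moreover,
$$\frac{v''(t_0)}{v(t_0)}=-\frac\alpha{\cos^2t_0}-\frac\beta{\sin^2t_0}=-\frac{2\alpha}{\cos^2t_0}.$$
Thus, along $\Sigma_0$,
$$R^2\operatorname{Ric}(\partial_s,\partial_s)=-2RR_{ss}=-v_{ss}=-a^2\,\frac{v''}v=q>0.$$
The Jacobi operator is $R^{-2}(\Delta_{S^2}+q)$. It has trivial kernel by hypothesis.

Extend a neighbourhood of $\Sigma_0$ to an $\mathrm O(3)$-invariant metric on $S^3$, and apply the Kapouleas–McGrath theorem. By varifold convergence and the monotonicity formula, the resulting surfaces eventually lie in that neighbourhood. By Lemma 1, their preimages under $F$ are closed minimal hypersurfaces of $X$. By (8), their first Betti numbers are unbounded. ∎

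**Proposition 5.**

(i) *The round sphere $S^m$ is rich for $m\ge3$.*

(ii) *$\{1,2\}\subset C(\mathbb CP^{m-1})$ for $m\ge3$.*

(iii) *$\{1,2,3,4\}\subset C(\mathrm{Sp}(m)/\mathrm{Sp}(m-1))$ for $m\ge3$.*

*Proof.* (i) Row I has $q=4$. Lemma 4 and Lawson's theorem therefore give hypersurfaces in every sphere of dimension at least three. Hypersurfaces of great subspheres give the other dimensions.

(ii) Use row II with $l=2$. Since $\mathbb CP^1$ is a sphere of radius $\frac12$, replacing it by the unit sphere replaces $a$ by $\frac12\cos t$. Then $q=3/2$, and Lemma 4 gives codimension one.

For codimension two and $m=3$, take smooth complex plane curves of large degree. For $m\ge4$, apply Lemma 3 to row II with $l=3$. Take for $\Sigma_1\subset\mathbb CP^2$ the hypersurfaces just constructed.

(iii) In row III, forget $Q_2$ and compose with the Hopf map $S^3\to S^2$. This halves $a$ and gives
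$$q=\frac3{2(1+\cos^2t_0)}\in(0,2).$$
Lemma 4 gives codimension one.

Next, $\mathbb HP^{m-2}$ contains closed connected minimal submanifolds $\Sigma_2$ of codimensions $0$, $1$ and $2$. For $m=3$, take great spheres in $\mathbb HP^1\cong S^4$. For $m\ge4$, codimensions $1$ and $2$ come from Lemma 3 and row II with $l=2$, taking $\Sigma_1$ to be $\mathbb HP^1$ or its equator.

Now apply Lemma 3 to row III, with these $\Sigma_2$ and with Lawson's surfaces as $\Sigma_1$. This gives codimensions $2$, $3$ and $4$. ∎

## 6. Proof of Theorem A

Let $G(n)$ be $\mathrm{SO}(n)$, $\mathrm{SU}(n)$ or $\mathrm{Sp}(n)$. Correspondingly, let $\mathbb F=\mathbb R,\mathbb C,\mathbb H$, let $\delta=1,2,4$, and let
$$X(n)=S^{n-1},\qquad\mathbb CP^{n-1},\qquad \mathrm{Sp}(n)/\mathrm{Sp}(n-1).$$
Up to scale, $X(n)$ is a quotient of $G(n)$ with its normal metric.

### The inductive step

Assume $n\ge5$ in the real case and $n\ge4$ otherwise. We show that $G(n)$ is rich if $G(n-1)$ is.

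By Proposition 5, both $C(X(n))$ and $C(X(n-1))$ contain $\{1,\dots,\delta\}$. In particular, $\{1,\dots,\delta\}\subset C(G(n))$.

Let $L$ be the identity component of the centralizer in $G(n)$ of $\sigma=\operatorname{diag}(1,\dots,1,-1)$. Thus $L$ is
$$\mathrm{SO}(n-1),\qquad \mathrm S(\mathrm U(n-1)\times \mathrm U(1)),\qquad\text{or}\qquad \mathrm{Sp}(n-1)\times \mathrm{Sp}(1).$$
Let $L'\subset L$ be the stabilizer of $e_1$, or of the line $\mathbb Ce_1$ in the complex case. Then $L/L'$ is $X(n-1)$ up to scale.

For $1\le k\le n-1$, let $K_k\subset G(n)$ be the subgroup fixing $e_1,\dots,e_k$. It is normalized by $\sigma$, and $L\cap K_k\subset L'$.

The space $G(n)/K_k$ is the manifold of orthonormal $k$-frames in $\mathbb F^n$. The space $L/(L\cap K_k)$ is a component of the corresponding manifold for $\mathbb F^{n-1}$. Their dimensions differ by $\delta k$. Lemma 2(c) gives
$$\{\delta k+1,\dots,\delta k+\delta\}\subset C(G(n))\qquad(1\le k\le n-1).$$

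So all codimensions $1,\dots,\delta n$ occur. The rich subgroup $G(n-1)$ has codimension $\delta n-1$, so it supplies all codimensions from $\delta n$ to $\dim G(n)-2$. Hence $G(n)$ is rich.

### Orthogonal and spin groups

The group $\mathrm{SO}(3)$ is rich by Lawson's theorem. The group $\mathrm{SO}(4)$ covers $\mathrm{SO}(3)\times \mathrm{SO}(3)$, so it is rich for every bi-invariant metric by Lemma 2(b). Induction gives all $\mathrm{SO}(n)$, and Lemma 2(b) gives all $\mathrm{Spin}(n)$.

In particular, $\mathrm{SU}(2)=\mathrm{Sp}(1)=\mathrm{Spin}(3)$ and $\mathrm{Sp}(2)=\mathrm{Spin}(5)$ are rich.

### Unitary groups

By the inductive step, it suffices to treat $\mathrm{SU}(3)$, which has dimension $8$. Dimension $2$ comes from $\mathrm{SU}(2)$. Dimensions $6$ and $7$ come from the quotient $\mathbb CP^2$.

For dimensions $5$ and $3$, take $L$ and $K_k$ as above, but now put $L'=L\cap K_1$. Then $L/L'$ is the unit sphere in $\mathbb C^2$ with a $\mathrm U(2)$-invariant metric. By Torralbo's theorem, $1\in C(L/L')$. Lemma 2(c) with $K=K_1$ and $K=K_2$ gives codimensions $3$ and $5$.

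For dimension $4$, let $\Gamma\subset\mathbb CP^2$ be a smooth complex curve of large genus. Let $Y\subset \mathrm{SU}(3)/T$ consist of the flags formed by a point of $\Gamma$ and the tangent line at that point. It is a complex curve isomorphic to $\Gamma$. So $M=p^{-1}(Y)$ is a closed four-manifold fibring over $\Gamma$.

Take $\mathfrak n$ to be the strictly upper triangular matrices. Along any path $g=(g_1,g_2,g_3)$ in $M$, we have $g_1'\in\operatorname{span}_{\mathbb C}(g_1,g_2)$. Therefore
$$\operatorname{tr}(E_{13}\,g^{-1}g')=(g^{-1}g')_{31}=0,$$
which says that $E_{13}\in S_g$. Since $[\mathfrak n,\mathfrak n]=\mathbb CE_{13}$, each $S_g$ is a subalgebra. By Theorem C(2), $M$ is minimal. By (8), $b_1(M)\ge b_1(\Gamma)$.

### Symplectic groups

It suffices to treat $\mathrm{Sp}(3)$, which has dimension $21$. Proposition 5(iii) gives codimensions $1$ to $4$. The rich subgroup $L=\mathrm{Sp}(2)\times \mathrm{Sp}(1)$ has dimension $13$, so it gives codimensions $9$ to $19$.

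Put $L'=\mathrm{Sp}(1)^3$. Then $L/L'$ is a round $S^4$, so $C(L/L')=\{1,2\}$. Apply Lemma 2(c) to two block-diagonal subgroups, both normalized by $\sigma$.

- For $K=\mathrm{Sp}(1)\times \mathrm{Sp}(2)$ we have $L\cap K=L'$ and $e=8-4=4$. This gives codimensions $5$ and $6$.
- For $K=\mathrm{Sp}(1)\times \mathrm U(2)$ we have $L\cap K=\mathrm{Sp}(1)\times \mathrm U(1)^2$ and $e=14-8=6$. This gives codimensions $7$ and $8$.

### The group $\mathrm G_2$

This group has dimension $14$. The round quotient $\mathrm G_2/\mathrm{SU}(3)=S^6$ gives codimensions $1$ to $4$. The rich subgroup $L=\mathrm{SU}(3)$ gives codimensions $7$ to $12$.

Let $K$ be the centralizer in $\mathrm G_2$ of $\tau=\operatorname{diag}(1,-1,-1)\in L$. The decomposition $\mathfrak g_2=\mathfrak{su}(3)\oplus\mathbb C^3$ shows that $\dim K=4+2=6$. The involution $\operatorname{Ad}\tau$ has fixed space $\mathfrak k$ and preserves $\mathfrak l$.

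Put $L'=L\cap K=\mathrm S(\mathrm U(1)\times \mathrm U(2))$. Then $L/L'=\mathbb CP^2$ and $e=8-4=4$. Lemma 2(c) and Proposition 5(ii) give codimensions $5$ and $6$.

### Products

A bi-invariant metric on a product of semisimple groups is a product metric. So Lemma 2(b) completes the proof. ∎
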